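# Molecular phases of vertically coupled quantum dots: exact results at weak coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ electrons in two identical, vertically coupled parabolic quantum dots of finite thickness at zero magnetic field, using the full three-dimensional Coulomb Hamiltonian. For large $N$ and weak interaction we prove that widening the barrier drives the ground state through $(\frac12+o(1))N$ molecular phases, distinguished by their antibonding population. Apart from a vanishing fraction of cases, electrons leave the bonding subband one at a time, and each transfer produces a true level crossing. We obtain the configurations, boundaries and widths of these phases. The widths come in two sizes, whose ratio grows as $\sqrt N$, and follow a pattern of period four.

## I. Introduction

Electrons in a circular quantum dot fill shells much as they do in an atom [1]. Two stacked dots form an artificial molecule whose bond length is set by the barrier between them. As the barrier widens, the bonding–antibonding splitting closes and the ground state passes through a sequence of molecular phases.

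These phases have been computed in a generalized Hubbard model [2] and in spin-density functional theory [3,4]. Pi, Emperador, Barranco and Garcias [4] included the thickness of the dots, obtained the phase diagrams for $N=3$ to $7$, and argued that the number of phases increases with $N$. Later density functional work reached several tens of electrons in a magnetic field [5].

Configuration-interaction calculations are available for $N\le7$ [6,7], and they show that the number of phases is a delicate matter. In Ref. [6] the intermediate phase for $N=4$ shrinks to about 0.01 nm, and the one that approximate methods predict for $N=6$ disappears. Thus electrons can change subband in pairs, and counting single-particle levels does not settle the question. We know of no exact result on the phase sequence for general $N$.

In this work we determine the sequence for all large $N$ at weak coupling, with no density functional or basis truncation. The starting point is degenerate perturbation theory, as used by Friesecke and Goddard for highly charged ions [8]. Here the degenerate space has dimension exponential in $\sqrt N$, so it must be treated by operator estimates.

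We use three further ideas from earlier work. Hirose and Wingreen found numerically that the mean field of a dot favours large angular momenta within a shell [9]. The connection of this ordering with convexity in $r^2$ is due to Grosse and Martin [10]. Controlling particle–hole terms by their excitation energy is a standard device in the theory of the Fermi gas [11].

Section II defines the model and reduces it to the valence shells. Section III contains the theorem and its proof, and Section IV a summary. Two lemmas are proved in the Appendix.

## II. Methodological approach

We measure energies in units of the lateral quantum $\hbar\omega_0$ and lengths in units of the oscillator length $l_0$. With $\mathbf x=(\mathbf r,z)$,

$$
H=H_0+\lambda V,\qquad H_0=\sum_i\left[-\tfrac12\nabla_i^2+\tfrac12r_i^2+v_d(z_i)\right],\qquad V=\sum_{i<j}\frac1{|\mathbf x_i-\mathbf x_j|}. \tag{1}
$$

The coupling $\lambda$ is $l_0$ divided by the effective Bohr radius. The well $v_d$ is even and bounded, and is $L^1$-continuous in the barrier thickness $d\in[0,d_*]$. Its two lowest states, $\chi_+$ (bonding) and $\chi_-$ (antibonding), are split by $\Delta(d)$. Writing $n=\sqrt N$, we assume:

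1. $\Delta(0)\ge n+1$, $\Delta(d)\ge1$, and $\Delta(d_*)=1$.
2. The rest of the vertical spectrum lies at least $n+2$ above the bonding level.
3. $\int|z|\chi_\pm^2\,dz\le n^{-1/4}$.

A fixed square double well with at least two bound states meets these conditions for large $N$ if $\hbar\omega_0$ is a small constant times $N^{-1/2}$. Indeed, $\Delta$ decays exponentially with $d$, so in laboratory units $d_*=O(\ln N)$ while $l_0\propto N^{1/4}$.

The lateral orbital $\varphi_{ab}$ has $a$ and $b$ quanta in the two circular oscillators. It belongs to shell $a+b$ and has angular momentum $l=a-b$. In shell $j$, the orbitals $\varphi_{j-b,b}$ and $\varphi_{b,j-b}$ with $b\le j/2$ form *doublet* $b$. It holds four electrons, or two if $b=j/2$.

When $\Delta$ is near an integer $k$, bonding and antibonding shells are in resonance. Let $n_+$ and $n_-=n_+-k\ge0$ be the two shells at the Fermi level of $H_0$ for $\Delta=k$. The closed shells below them form the *core* and leave

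$$M=N-n_+(n_++1)-n_-(n_-+1)$$

valence electrons. Let $P_0$ project on the states with a full core and $M$ electrons in these two shells.

If $M_-=m$ valence electrons are antibonding and $M_+=M-m$ are bonding, the total antibonding population is $N_-=n_-(n_-+1)+m$. This number is not conserved, since $V$ scatters pairs between subbands. The parity under $z\to-z$ is conserved, and on these states it equals $(-1)^m$.

Let $\Pi_m\le P_0$ project on the states in which the $M_\pm$ electrons fill the doublets $b=0,1,2,\dots$ of their shells in that order. The state of the partly filled doublets is arbitrary. Put $\Delta=k+\lambda\tau$. Up to a constant, $P_0HP_0=\lambda\mathcal H$, where

$$\mathcal H=\tau \hat M_-+P_0VP_0 .$$

We define average energies $\mathcal E_m$ and thresholds $\Delta_m$ by

$$
\mathcal E_m=\frac{\operatorname{Tr}\Pi_m\mathcal H}{\operatorname{Tr}\Pi_m},\qquad \mathcal E_{m+1}-\mathcal E_m=\tau-\tau_m,\qquad \Delta_m=k+\lambda\tau_m . \tag{2}
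$$

The thresholds depend continuously on $d$ through $\chi_\pm$.

Fix a small $\delta>0$. We call the pair $(k,m)$ *regular* if

$$k\ge\delta n,\qquad n_-\ge\delta n,\qquad \delta\le M_\pm/2n_\pm\le1-\delta .$$

All estimates are uniform in the well and in regular pairs. Constants, including those implied by $\lesssim$ and $\asymp$, may depend on $\delta$.

The states outside $P_0$ are removed as follows. Let $E_0$ be the lowest energy of $H_0$. The planar Kato inequality $1/r\lesssim|\mathbf p|$ [12] gives

$$V\lesssim N\sum_i|\mathbf p_i|\lesssim N\sum_i\left(N^{1/4}+N^{-1/4}\mathbf p_i^2\right),$$

where $\mathbf p_i$ are the lateral momenta. The lateral energy is at most $H_0-E_0+O(N^{3/2})$, and is $O(N^{3/2})$ on $P_0$. Hence

$$V\le B(1+H_0-E_0),\qquad P_0VP_0\le B,\qquad B=O(N^{9/4}).$$

In particular $|\tau_m|\le B$.

For $|\Delta-k|\le\frac14$ we have $H_0-E_0\ge\frac34$ on $Q_0=1-P_0$. Since $V\ge0$,

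$$V\ge(1-t)P_0VP_0-t^{-1}Q_0VQ_0$$

for every $t>0$. Taking $t=5\lambda B$ gives

$$
H-E_0\ \ge\ P_0(H-E_0)P_0+\tfrac38Q_0-5\lambda^2B^2 . \tag{3}
$$

## III. Results

### A. Valence levels and residual interaction

For $\alpha=\pm$ define

$$\mathcal J_\alpha(b,q)=J_0\big(q\sqrt{n_\alpha-b}\big)\,J_0\big(q\sqrt b\big).$$

With $b_\pm=M_\pm/4$, the two functions that govern the phase diagram are

$$
u_\alpha(b)=\sum_{\beta=\pm}4n_\beta\int_0^\infty J_2\big(q\sqrt{2n_\beta}\big)\,\mathcal J_\alpha(b,q)\,\frac{dq}{q^2}, \tag{4}
$$

$$
\mathcal C=\int_0^\infty\big[\mathcal J_+(b_+,q)-\mathcal J_-(b_-,q)\big]^2dq . \tag{5}
$$

The first is the core potential averaged over a classical orbit. The second is the charging energy for moving an electron between the two Fermi orbits.

Fix a regular pair. In the step $m\to m+1$ an electron leaves the bonding doublet $f_+=\lceil M_+/4\rceil-1$ and enters the antibonding doublet $f_-=\lfloor M_-/4\rfloor$. We call these two doublets *active*. The valence doublets with $b<f_\pm$ form the *sea*.

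Let $\Omega$ be the determinant in which only the core and the sea are occupied. By rotation, reflection and spin symmetry, its Hartree–Fock field is diagonal on the valence orbitals, with values $\varepsilon_b^\alpha$. Let $U_{\alpha\beta}$ be the direct Coulomb integrals of the active doublets.

**Lemma 1.**

(a) The function $u_\alpha$ increases on $[0,n_\alpha/2]$, and $\varepsilon^\alpha_b=u_\alpha(b)+o(n^{3/2})$ for all $b$.

(b) If $\delta/2\le2b/n_\alpha\le1-\delta/2$, then $\varepsilon^\alpha_{b+1}-\varepsilon^\alpha_b=(1+o(1))\,u'_\alpha(b)\asymp n^{1/2}$.

(c) $U\equiv U_{++}+U_{--}-2U_{+-}=(1+o(1))\,\mathcal C\asymp n^{-1/2}$.

Introduce quasiparticle operators $\gamma_i=c_i^\dagger$ in the sea and $\gamma_i=c_i$ on the other valence orbitals. Let $s_i=|b_i-f_{\alpha_i}|$ be the distance of orbital $i$ from the active doublet of its subband, and put

$$\mathcal D=\sum_is_i\gamma_i^\dagger\gamma_i .$$

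Let $\nu_\pm$ be the numbers of electrons in the two subbands in excess of $\Omega$. Their sum is fixed, so normal ordering gives

$$
\mathcal H=E_1+\theta\nu_-+T+W,\qquad \theta=\tau+\varepsilon^-_{f_-}-\varepsilon^+_{f_+}. \tag{6}
$$

Here $E_1$ is a constant and $W$ is the normal-ordered quartic interaction. By Lemma 1(a,b),

$$
T=\sum_i\big|\varepsilon^{\alpha_i}_{b_i}-\varepsilon^{\alpha_i}_{f_{\alpha_i}}\big|\,\gamma_i^\dagger\gamma_i\ \gtrsim\ \sqrt n\,\mathcal D . \tag{7}
$$

Let $P\le P_0$ project on $\mathcal D=0$, and let $Q=P_0-P$.

**Lemma 2.**

(a) $\pm W\lesssim n^{1/4}\ln n\,(1+\mathcal D)$.

(b) $\|\mathcal D^{-1/2}QWP\|^2\lesssim n^{-1/2}\ln^2n$.

(c) Coulomb matrix elements among orbitals with $s_i\le1$ are $O(n^{-1/2}\ln n)$. On $P$,

$$PWP=\tfrac12\sum_\alpha U_{\alpha\alpha}\nu_\alpha(\nu_\alpha-1)+U_{+-}\nu_+\nu_-+O(n^{-5/4}\ln n).$$

Neighbours of a regular pair are regular with $\delta/2$ in place of $\delta$, so both lemmas apply to them too.

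### B. Double quantum dots

We say that an antibonding population *occurs* if, for some $d$, a ground state has that value of $N_-$ with probability greater than $\frac12$.

**Theorem.** *Assume conditions 1–3 and $0<\lambda\le N^{-5}$. For each $\delta$ and all sufficiently large $N$, statements (a) and (b) hold for every regular pair $(k,m)$.*

*(a) Configurations. Whenever*

$$\Delta_m+\lambda N^{-3/8}\le\Delta\le\Delta_{m-1}-\lambda N^{-3/8}, \tag{8}$$

*every ground state of $H$ satisfies $\langle\Pi_m\rangle\ge1-O(N^{-1/8}\ln^2N)$. Its reflection parity is exactly $(-1)^m$, and its spin is at most $2$. If $4$ divides both $M_+$ and $M_-$, the ground state is a nondegenerate $^1\Sigma_g^+$ term.*

*(b) Boundaries and widths. We have $\Delta_m=k+\lambda[u_+(b_+)-u_-(b_-)+o(N^{3/4})]$ and*

$$
\frac{\Delta_{m-1}-\Delta_m}{\lambda}=(1+o(1))\times
\begin{cases}
\mathcal C\asymp N^{-1/4}, & 4\nmid M_+\text{ and }4\nmid M_-,\\[4pt]
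\displaystyle\sum_{\alpha:\ 4\mid M_\alpha}u'_\alpha(b_\alpha)\asymp N^{1/4}, & \text{otherwise.}
\end{cases} \tag{9}
$$

*(c) Number of phases. As $N\to\infty$, the number of antibonding populations that occur on $[0,d_*]$ is $(\frac12+o(1))N$. The ground state undergoes at least $(\frac12-o(1))N$ level crossings between states of opposite parity.*

Thus, if $4\mid M$, each wide phase is followed by three narrow ones. Otherwise two of every four consecutive phases are wide.

*Proof.* Put $\sigma=n^{-3/4}$ and $\eta=n^{-1}\ln^2n$, so that $\eta\ll\sigma\ll U$. We first hold the well fixed and treat $\tau$ as a free parameter.

*One transition.* Let $|\tau-\tau_m|\le\sigma$. Equations (2) and (6) and Lemma 2(c) give

$$\theta=\tau-\tau_m+O(n^{-1/2}\ln n), \tag{10}$$

so $|\theta|\le1$. Also $|\nu_-|\lesssim1+\mathcal D$, and $\mathcal D\ge1$ on $Q$. By Eq. (7) and Lemma 2(a), there is a $c>0$ with

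$$Q(\mathcal H-E_1)Q\ge2c\sqrt n\,\mathcal D .$$

Only $W$ connects $P$ and $Q$. For a normalized $\psi$, Lemma 2(b) gives

$$2|\langle Q\psi,WP\psi\rangle|\le c\sqrt n\,\langle\psi,\mathcal D\psi\rangle+O(\eta).$$

Therefore

$$
\mathcal H\ge P\mathcal HP+(E_1+c\sqrt n)\,Q-O(\eta). \tag{11}
$$

The projector $P$ is a sum of at most five consecutive $\Pi_j$, among them $\Pi_m$ and $\Pi_{m+1}$. By Lemma 2(c), the energy on $P$ is quadratic in $j$, with second difference $U$, up to an error $O(\eta)$. Using Eq. (2),

$$
P(\mathcal H-\mathcal E_m)P=\sum_j\Big[\tfrac12U(j-m)(j-m-1)+(\tau-\tau_m)(j-m)\Big]\Pi_j+O(\eta). \tag{12}
$$

At $\tau=\tau_m+\sigma$ the bracket is at least $\sigma$ for every $j\ne m$. Since $\mathcal E_m=E_1+O(1)$, Eqs. (11) and (12) give

$$
\mathcal H-\mathcal E_m\ge\sigma(P_0-\Pi_m)-O(\eta). \tag{13}
$$

In the same way, Eq. (13) holds with $m+1$ in place of $m$ at $\tau=\tau_m-\sigma$.

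*Proof of (b).* The formula for $\Delta_m$ follows from Eq. (10) and Lemma 1(a). By Eq. (2),

$$\tau_{m-1}-\tau_m=\mathcal E_{m+1}+\mathcal E_{m-1}-2\mathcal E_m .$$

If $4$ divides neither $M_+$ nor $M_-$, then $\Pi_{m-1}\le P$. Equation (12) shows that this second difference is $U+O(\eta)$.

Otherwise the configuration $m-1$ has a particle in doublet $f_++1$ if $4\mid M_+$, and a hole in doublet $f_--1$ if $4\mid M_-$. By Eq. (6) and Lemma 2(c), the second difference is then the sum of the corresponding level spacings, up to $O(n^{-1/2}\ln n)$. Lemma 1 gives Eq. (9) in both cases.

*Proof of (a).* We have proved Eq. (13) at $\tau_m+\sigma$ and, through the step $m-1\to m$, at $\tau_{m-1}-\sigma$. Its left side is affine in $\tau$, so it holds on the whole interval (8).

On this interval $|\tau|\le B$. Hence $|\Delta-k|\le\frac14$ and $P_0(H-E_0)P_0\le\lambda B(M+1)=o(1)$. Moreover $\lambda B^2=O(\eta)$. With $\Lambda_m=\operatorname{Tr}\Pi_mH/\operatorname{Tr}\Pi_m$, Eq. (3) gives

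$$
H-\Lambda_m\ge\lambda\sigma(1-\Pi_m)-O(\lambda\eta). \tag{14}
$$

The lowest energy is at most $\Lambda_m$, and $\Pi_m$ has finite rank. So ground states exist, and each has $\langle1-\Pi_m\rangle=O(\eta/\sigma)$.

In particular, no ground state is orthogonal to the range of $\Pi_m$. Ground states therefore occur only in symmetry sectors represented in that range. There the parity is $(-1)^m$, and each of the two partly filled doublets carries spin at most 1. If all doublets are closed, $\Pi_m$ projects on a single $^1\Sigma_g^+$ determinant, and the ground state is unique.

*Proof of (c).* Between consecutive resonances the ground states of $H_0$ have a single value of $N_-$. The ranges of $N_-$ at successive resonances therefore meet at their endpoints. Together they cover the integers from $0$ to $N/2-O(n)$, the last value being reached at $k=1$.

There are at most $n$ resonances, each with $O(n)$ values of $m$. Each condition in the definition of regularity excludes $O(\delta N+n)$ pairs, with an absolute constant. So there are at least $N/2-O(\delta N+n)$ regular pairs, and for each $k$ their values of $m$ are consecutive.

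For a regular pair, let $d_{k,m}$ be the first $d$ at which $\Delta(d)$ equals the midpoint of the interval (8). It exists by condition 1 and continuity. At each $d$ the midpoints decrease strictly with $N_-$, so the points $d_{k,m}$ increase with $N_-$.

By (a), the corresponding population occurs at $d_{k,m}$, and the parities at $d_{k,m}$ and $d_{k,m+1}$ are opposite. The lowest even and odd energies are continuous in $d$, so they cross in between. Letting $N\to\infty$ and then $\delta\to0$ proves both lower bounds.

For the upper bound, take an eigendeterminant of $H_0$ with more antibonding than bonding electrons. One electron can drop to a vacant bonding state with the same lateral orbital and spin, which lowers the energy by $\Delta\ge1$. Thus $H_0-E_0\ge1$ on the subspace $N_->N/2$. Every ground state has $\langle H_0-E_0\rangle\le\lambda B=o(1)$, so no such population occurs. ∎

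### C. Few electrons

The same expansion shows that transfer by single electrons is not automatic. Take dots of zero thickness at $k=1$, with a bonding $\sigma^2$ core. In units of $\frac1{16}\sqrt{\pi/2}$, the direct integrals are $U_{\sigma\sigma}=16$, $U_{\sigma\pi}=12$ and $U_{\pi\pi}=11$. The exchange integral of the two $\pi$ orbitals is $3$, and exchange between subbands vanishes. Apart from terms linear in $m$, the lowest first-order energies are:

| $N$ | $m=0$ | $m=1$ | $m=2$ | second difference |
|---|---|---|---|---|
| 4 | 8 | 12 | 16 | 0 |
| 5 | 30 | 32 | 40 | 6 |
| 6 | 60 | 66 | 72 | 0 |

At this order the intermediate phase has zero width for $N=4$ and $6$, and positive width for $N=5$. This agrees with the pattern found numerically in Ref. [6]. For regular pairs at large $N$ such a cancellation is impossible, because the charging energy dominates the exchange, pair-scattering and correlation terms.

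## IV. Summary

We have proved that the exact ground state of a large, weakly interacting double dot passes through asymptotically $N/2$ antibonding populations, the largest number possible. Almost all of these phases have an explicit configuration of doublets, and consecutive ones have opposite parity. Their widths are set either by the level spacing in the core potential or by the much smaller charging energy. This turns the growth of the number of phases suggested in Ref. [4] into a sharp law, and shows that correlations do not remove the odd phases in this regime.

The result has definite limits. The condition $\lambda\le N^{-5}$ is far from the value $\lambda\approx1.5$ used in Ref. [4] for real devices, and we have not estimated how large $N$ must be. We do not order the terms within a partly filled configuration, so part (c) gives only a lower bound on the total number of level crossings.

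## Appendix

### 1. Coulomb matrix elements

The Coulomb integral of two transition densities, with lateral factors $f$ and $g$, is

$$\int\frac{d^2q}{2\pi q}\,F(q)\,\overline{\hat f(\mathbf q)}\,\hat g(\mathbf q).$$

The form factor $F$ is the integral of $e^{-q|z-z'|}$ against the two vertical factors. By parity, either both electrons keep their subbands (form factor $F_{\alpha\beta}$) or both change them (form factor $F_x$). Condition 3 and $\int\chi_+\chi_-=0$ give

$$
|F|\le1,\qquad 1-F_{\alpha\beta}\le2qn^{-1/4},\qquad |F_x|\le2qn^{-1/4}. \tag{A1}
$$

The operator $e^{i\mathbf q\cdot\mathbf r}$ displaces each circular oscillator by an amplitude of squared modulus $x=q^2/4$. Hence the Fourier transforms of $|\varphi_{ab}|^2$ and of the density per spin of core $\beta$ are

$$\rho_{ab}=g_ag_b,\quad g_a=e^{-x/2}L_a(x),\qquad \rho^c_\beta=e^{-x}L^2_{n_\beta-1}(2x).$$

We use the identity [13, Eq. 8.976.3]

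$$L_a(x)^2=\sum_{j=0}^ac_jc_{a-j}L_{2j}(2x),\qquad c_j=4^{-j}\binom{2j}{j}\le(j+1)^{-1/2}.$$

Orthogonality gives $\int g_a^4\,dx=\frac12\sum_jc_j^2c_{a-j}^2\lesssim\ln(a+2)/(a+1)$. Put $y_i=(b_i+1)^{-1/4}$, where $b_i$ is the doublet index. Parseval's identity and the Cauchy–Schwarz inequality give, for valence orbitals,

$$
\|\varphi_i\|_4^4=\frac1\pi\int_0^\infty g_a^2g_b^2\,dx\lesssim n^{-1/2}y_i^2\ln n . \tag{A2}
$$

The function $re^{i\vartheta}\varphi_i$, with $\vartheta$ the polar angle, is a combination of two neighbouring orbitals with coefficients $O(\sqrt n)$. So $\|r\varphi_i\|_4^4$ obeys the same bound multiplied by $n^2$.

The transition density $f=\bar\varphi_i\varphi_{i'}$ has a definite angular momentum, of modulus $\mu=|l_i-l_{i'}|$. In that sector $\mathbf p^2\ge\mu^2/r^2$. Operator monotonicity, together with Kato's inequality for $\mu=0$, gives $|\mathbf p|^{-1}\lesssim r/(1+\mu)$. By Hölder's inequality and Eq. (A2), the planar exchange integral satisfies

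$$
K_{ii'}=2\pi\langle f,|\mathbf p|^{-1}f\rangle\lesssim\frac{\int r|f|^2d^2r}{1+\mu}\lesssim\frac{y_iy_{i'}\ln n}{1+\mu}. \tag{A3}
$$

Now consider the matrix element $v$ for the two transitions $i'\to i$ and $j'\to j$. It vanishes unless their angular momentum transfers are opposite. If the subbands are kept, $|v|\le(K_{ii'}K_{jj'})^{1/2}$. If they change, Eq. (A1) bounds $|v|$ by $4\pi n^{-1/4}$ times the product of the four $L^4$ norms. Thus

$$
|v|^2\lesssim y_iy_{i'}y_jy_{j'}\ln^2n\times
\begin{cases}(1+\mu)^{-2}&\text{intraband},\\ n^{-3/2}&\text{interband}.\end{cases} \tag{A4}
$$

We also have $\sum_iy_i\lesssim n^{3/4}$ and $\sum_iy_i^2\lesssim n^{1/2}$. For a small $\delta'=\delta'(\delta)>0$, all orbitals with $s_i\le\delta'n$ have $y_i\lesssim n^{-1/4}$.

### 2. Proof of Lemma 1

It suffices to work along sequences on which $n_\pm/n$ and $b/n$ converge. We use two facts about Laguerre polynomials of fixed order $p$ [14, Theorems 8.1.3 and 7.6.4]:

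- $j^{-p}L_j^p(t/j)\to t^{-p/2}J_p(2\sqrt t)$, uniformly for bounded $t$.
- $|L_j^p(t)|\lesssim j^{p/2-1/4}t^{-p/2-1/4}$ for $c/j\le t\le t_0$, with $c$ and $t_0$ fixed.

In the range of part (b), write $\delta\rho=\rho_{a-1,b+1}-\rho_{ab}$. We have

$$g_a-g_{a+1}=\frac{xe^{-x/2}L^1_a(x)}{a+1}.$$

This is $\sqrt{x/(a+1)}$ times a matrix element of a unitary displacement operator. Hence $|\delta\rho|\lesssim q/\sqrt n$.

*Core Hartree term.* This is $2\sum_\beta\int F_{\alpha\beta}\rho^c_\beta\rho_{ab}\,dq$. For $q\le Y/\sqrt n$ with $Y$ fixed, the first fact and Eq. (A1) give, uniformly,

$$F_{\alpha\beta}\to1,\qquad \rho^c_\beta=\frac{2n_\beta}{q^2}J_2\big(q\sqrt{2n_\beta}\big)+o(n^2),$$

$$\rho_{ab}=\mathcal J_\alpha+o(1),\qquad \delta\rho=\partial_b\mathcal J_\alpha+o(1/n).$$

For $Y/\sqrt n\le q\le q_0$, the second fact gives $|\rho^c_\beta|\le C_{q_0}n^{3/4}q^{-5/2}$. For $q>q_0$ we use the Cauchy–Schwarz inequality and the norm $\int q^5(\rho^c_\beta)^2dq=4n_\beta(n_\beta+1)$. Together these give

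$$\int_{Y/\sqrt n}^\infty q\,|\rho_\beta^c|\,dq\lesssim n\left(C_{q_0}Y^{-1/2}+q_0^{-1}\right).$$

Now use $|\rho_{ab}|\le1$ and $|\delta\rho|\lesssim q/\sqrt n$, and let $n$, $Y$ and $q_0$ tend to infinity in that order. The Hartree term is $u_\alpha(b)+o(n^{3/2})$, and its increment is $u'_\alpha(b)+o(n^{1/2})$.

*Core exchange.* Core $\beta$ contributes $-\int FG_{ab}\,dq$, where $G_{ab}$ is the probability that $e^{i\mathbf q\cdot\mathbf r}\varphi_{ab}$ lies in a shell below $n_\beta$. The shell index of this state has mean $n_\alpha+2x$ and variance $2(n_\alpha+1)x$. Chebyshev's inequality gives $G_{ab}\lesssim\min(1,n/q^2)$, so the contribution is $O(\sqrt n)$.

For the increment, fix $x/n>0$. After division by $n$, the number of quanta of a displaced number state $|a\rangle$ has the same limiting moments as $(a+x+2\sqrt{ax}\cos\phi)/n$ with $\phi$ uniform, since commutators are of lower order. The limiting law of the shell index therefore has no atoms, and it is the same for $(a,b)$ and $(a-1,b+1)$. So $G_{a-1,b+1}-G_{ab}\to0$. By dominated convergence the increment is $o(\sqrt n)$.

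*Sea.* By Eq. (A4), exchange with the sea is $O(\ln^2n)$. Its Hartree term is at most $\sum_j(K_{ii}K_{jj})^{1/2}\lesssim n^{3/4}\ln n$.

We have $\int\delta\rho^2dq\lesssim n^{-1}\ln n$, using $|\delta\rho|\lesssim q/\sqrt n$ for $q\le1$ and Eq. (A2) for $q>1$. The increment of the Hartree term is therefore at most

$$\Big(\int\delta\rho^2dq\Big)^{1/2}\sum_jK_{jj}^{1/2}\lesssim n^{1/4}\ln n .$$

All of these terms are negligible.

*Monotonicity.* The addition theorem for $J_0$ gives

$$u_\alpha(b)=\sum_\beta\frac{4n_\beta}\pi\int_0^\pi\Phi_\beta(n_\alpha+A\cos\phi)\,d\phi,\qquad A=2\sqrt{b(n_\alpha-b)}.$$

Here, with $R^2=2n_\beta$, the Weber–Schafheitlin integral [13, Eq. 6.574] is

$$
\Phi_\beta(\xi)=\int_0^\infty J_2(qR)J_0(q\sqrt\xi)\frac{dq}{q^2}=
\begin{cases}\dfrac R3\,{}_2F_1\big(\tfrac12,-\tfrac32;1;\xi/R^2\big),&\xi\le R^2,\\[6pt]
\dfrac{R^2}{8\sqrt\xi}\,{}_2F_1\big(\tfrac12,\tfrac12;3;R^2/\xi\big),&\xi\ge R^2.\end{cases}
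$$

The integral shows that $\Phi_\beta$ is continuously differentiable. In the first series all coefficients beyond the linear one are positive. The second is a sum of negative powers with positive coefficients. Hence $\Phi_\beta$ is strictly convex.

Pairing $\phi$ with $\pi-\phi$ shows that $u'_\alpha>0$ for $0<b<n_\alpha/2$. The derivative is continuous and homogeneous of degree $\frac12$ in $(n_+,n_-,b)$. Compactness gives $u'_\alpha\asymp\sqrt n$ in the range of (b). This proves (a) and (b).

*Charging energy.* We have $U_{\alpha\beta}=\int F_{\alpha\beta}\rho_\alpha\rho_\beta\,dq$, where $\rho_\pm$ belong to the active doublets. The second Laguerre fact for $q\le1$, and Eq. (A2) for $q>1$, give

$$\int_{Y/\sqrt n}^\infty\rho_\pm^2\,dq\lesssim \frac1{Y\sqrt n}+\frac{\ln n}n .$$

The first fact then yields $U=\mathcal C+o(n^{-1/2})$. Since $|J_0(t)|\lesssim t^{-1/2}$, we have $\mathcal C\lesssim n^{-1/2}$. Finally,

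$$\mathcal J_--\mathcal J_+=kq^2/4+O(n^2q^4),\qquad k\ge\delta n .$$

Integrating over $q\le c/\sqrt n$ with $c$ small gives $\mathcal C\gtrsim n^{-1/2}$. ∎

### 3. Proof of Lemma 2

Call an intraband transition a *boundary* transition if it involves an active orbital, or joins the sea to its complement. At a given $\mu$,

$$
\sum_{\rm boundary}y_iy_{i'}\lesssim(1+\mu)\,n^{-1/2},\qquad \sum_{\rm all}y_iy_{i'}\lesssim n^{1/2}. \tag{A5}
$$

The second bound follows from $\sum y_i^2\lesssim n^{1/2}$ and holds for interband transitions too. It implies the first when $\mu\ge\delta'n$. For smaller $\mu$ there are $O(1+\mu)$ boundary transitions, all with $y\lesssim n^{-1/4}$.

(a) Let $\mathcal N=\sum_i\gamma_i^\dagger\gamma_i$. At most 16 spin orbitals share a value of $s_i$, so the Pauli principle gives $(1+\mathcal N)^2\lesssim1+\mathcal D$.

Regard the coefficients of a normal-ordered quartic term as a matrix from the annihilated to the created quasiparticles. Applying the Cauchy–Schwarz inequality in each sector of fixed $\mathcal N$ bounds the term by a constant times $(1+\mathcal N)^2$ times the norm of this matrix. There are three kinds of terms.

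- Intraband terms with no boundary transition map two quasiparticles to two. Each row and column has $O(1)$ entries for each $\mu$. By Eq. (A4) and Schur's test, the norm is $O(\ln^2n)$.
- For the other intraband terms, Eqs. (A4) and (A5) bound the squared Hilbert–Schmidt norm by a constant times $\ln^2n\sum_\mu(1+\mu)^{-1}\lesssim\ln^3n$.
- For interband terms there are $O(n)$ values of $\mu$. The squared Hilbert–Schmidt norm is $O(n^{-3/2}\ln^2n\cdot n\cdot n)=O(n^{1/2}\ln^2n)$.

This proves (a).

(b) A term contributes to $QWP$ only if each of its factors either acts on an active orbital or creates an inactive quasiparticle. Different sets of created quasiparticles give orthogonal states, and each set arises from $O(1)$ terms. Hence

$$\|\mathcal D^{-1/2}QWP\|^2\lesssim\sum\frac{|v|^2}{s},\qquad s=s_i+s_{i'}+s_j+s_{j'}\ge1,$$

where the sum runs over these terms.

In an intraband term both transitions are boundary transitions. By Eqs. (A4) and (A5), the sum of $|v|^2$ at fixed $\mu$ is $O(n^{-1}\ln^2n)$. Terms with $s\ge\sqrt n$ therefore contribute $O(n^{-1/2}\ln^2n)$. For $s<\sqrt n$, all four orbitals lie within $\sqrt n$ doublets of the active ones. Only $O(\sqrt n)$ values of $\mu$ then occur, which gives the same bound.

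Interband terms with $s\ge\delta'n$ contribute $O(n^{-1/2}\ln^2n)$, by the Hilbert–Schmidt estimate in (a). The others have $|v|^2\lesssim n^{-5/2}\ln^2n$. By angular momentum conservation, $O(s_0^3)$ of them have $s\le s_0$, so $\sum1/s\lesssim n^2$. They too contribute $O(n^{-1/2}\ln^2n)$.

(c) The first statement follows from Eq. (A4) with $y\lesssim n^{-1/4}$. Among active orbitals, an intraband term with $\mu=0$ is a direct term, and it depends only on the two doublets. Every other intraband term reverses an angular momentum of order $n$, and is $O(n^{-3/2}\ln n)$. Interband terms are $O(n^{-5/4}\ln n)$. There are only eight active spin orbitals, so the formula for $PWP$ follows. ∎
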